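\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The cube--simplex conjecture for $0/1$-polytopes, lattice polytopes in a box and polytopes simple in edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalai conjectured that every polytope of sufficiently large dimension has a face which is an $\ell$-simplex or a combinatorial $k$-cube. This was known for zonotopes and vertex-packing polytopes, and was recently proved for simple polytopes. We obtain the following results.
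\begin{itemize}
\item The conjecture holds for all $0/1$-polytopes. More generally, for each fixed $m$, it holds for all polytopes in which every coordinate takes at most $m$ values on the vertices.
\item The conjecture holds for all polytopes which are simple in edges, with a threshold linear in $\ell$.
\item Every $d$-polytope with at most $2^L$ vertices and $d>L+L^2+\dots+L^{\ell-1}$ has an $\ell$-simplex face.
\end{itemize}
The first two results come from controlling the intervals of length three along a random maximal chain of the face lattice. The conjecture for arbitrary polytopes remains open.

\medskip
\noindent\emph{Keywords:} convex polytope, Eulerian lattice, cube--simplex conjecture, $0/1$-polytope
\end{abstract}

\section{Introduction}\label{intro}

Euler's formula shows that every $3$-polytope has a $2$-face with at most five sides. Kalai~\cite{Kalai} proved that every polytope of dimension at least five has a triangle or a quadrilateral as a $2$-face, and he proposed the following extension.

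\begin{conjecture}[Cube--simplex conjecture~\cite{Kalai}]\label{conj}
For all $\ell,k\geq 1$ there is an integer $f(\ell,k)$ such that every polytope of dimension at least $f(\ell,k)$ has a face which is an $\ell$-simplex or is combinatorially a $k$-cube.
\end{conjecture}

For arbitrary polytopes the conjecture is known only when $\ell,k\leq 2$, apart from the trivial cases $\ell=1$ and $k=1$. Meisinger, Kleinschmidt and Kalai~\cite{MKK} found $3$-faces of bounded size in high dimensions, and De Loera, Fang, Guo, Lu and Zheng~\cite{DFGLZ} lowered the bound to $13$ facets.

More is known for special classes. McMullen~\cite{McM} showed that zonotopes have large cube faces. For the vertex-packing polytopes of graphs~\cite{Chv}, which are particular $0/1$-polytopes, the conjecture follows from Ramsey's theorem; see~\cite{DFGLZ}. For simple polytopes, Kalai~\cite{Kalai} proved the case $\ell=2$, and all the remaining cases were proved in~\cite{DFGLZ}.

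A \emph{$0/1$-polytope} is the convex hull of a subset of $\{0,1\}^N$. A $d$-polytope is \emph{simple in edges} if each edge lies in exactly $d-1$ facets. The latter is the class to which Khovanskii~\cite{Kho} extended Nikulin's estimate~\cite{Nik} for the average size of a face. The results above lead to two questions.
\begin{enumerate}
\item Does the conjecture hold for every $0/1$-polytope?
\item Does it hold for every polytope which is simple in edges?
\end{enumerate}
We answer both affirmatively. We also consider polytopes with few vertices.

Our approach is suggested by Bidkhori's work~\cite{Bid} on finite Eulerian binomial and Sheffer posets, which continues that of Ehrenborg and Readdy~\cite{ER}. In those posets the number of maximal chains in an interval is prescribed by its ranks. Counting chains and using the Euler--Poincar\'e relation leaves few possibilities for the intervals of length three, and long intervals are then recognized from the short ones. Triangles lead to the boolean lattice, and quadrilaterals at the bottom lead to the factorial function of the cubical lattice. A face lattice has no such regularity. We therefore choose a maximal chain at random and constrain its short intervals with high probability, which is enough to recognize one large face.

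\subsection{Our results}

Call a polytope in $\R^N$ \emph{$m$-valued} if each coordinate takes at most $m$ values on its vertices. Throughout, cubes and prisms are meant up to combinatorial equivalence. A $d$-polytope $P$ has an $\ell$-simplex face or a $k$-cube face in each of the following cases.
\begin{enumerate}
\item $P$ is $m$-valued and $d\geq f_m(\ell,k)$ (Theorem~\ref{valued}). The threshold depends only on $m$, $\ell$ and $k$. It does not depend on $N$ or on the values taken by the coordinates.
\item $P$ is simple in edges and $d\geq (40\cdot 2^k k!)^6\,\ell$ (Theorem~\ref{edges}).
\item $P$ has at most $2^L$ vertices and $d>L+L^2+\dots+L^{\ell-1}$ (Theorem~\ref{few}). In this case the face is a simplex.
\end{enumerate}
We do not prove Conjecture~\ref{conj} for all polytopes.

Section~\ref{def} fixes notation and collects facts about random flags. Section~\ref{sec:valued} treats $m$-valued polytopes by finding a large pyramid or a large prism. Section~\ref{sec:edges} treats polytopes simple in edges, and Section~\ref{sec:few} treats polytopes with few vertices. Section~\ref{remarks} lists what is left open.

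\section{Definitions and background}\label{def}

We refer to~\cite{Zie} for standard facts on polytopes. Every interval in the face lattice of a polytope is again the face lattice of a polytope. For a face $F$ of $P$, we write $P/F$ for a polytope with face lattice $[F,P]$. For a vertex $v$ we realize the \emph{vertex figure} $P/v$ as a section of $P$ close to $v$. Its vertices correspond to the edges of $P$ at $v$, and its edges correspond to the $2$-faces at $v$.

We often use the following fact. If a vertex $v$ of a face $F$ does not maximize an affine function on $F$, then the function increases along some edge of $F$ leaving $v$.

\begin{definition}
A \emph{flag} of a $d$-polytope $P$ is a chain $\Phi=(F_0\subset F_1\subset\dots\subset F_d=P)$ of faces with $\dim F_i=i$. We put $F_{-1}=\emptyset$. For $0\leq i<d$, the flag $s_i\Phi$ is the unique flag which differs from $\Phi$ exactly in its $i$-face.
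\end{definition}

Each $s_i$ is an involution, and together they act transitively on the flags. Unless stated otherwise, $\Pr$ and $\E$ refer to a uniformly random flag. Conditioned on $F_r=G$, the lower part of the flag is a uniform flag of $G$, and the upper part is an independent uniform flag of $P/G$.

\begin{lemma}\label{spread}
Suppose that every $r$-face of $P$ has at most $M$ flags, and let $\mathcal A$ be a property of the chain $(F_0,\dots,F_r)$. Then
\[
\Pr(\text{some flag of $F_r$ has property $\mathcal A$})\leq M\Pr(\mathcal A).
\]
\end{lemma}
\begin{proof}
If some flag of an $r$-face $G$ has the property, then $\Pr(\mathcal A\mid F_r=G)\geq 1/M$.
\end{proof}

\begin{lemma}\label{share}
If $v$ is a vertex of an $r$-polytope, then $\Pr(F_0=v)\leq 1/(r+1)$. Consequently an $r$-polytope has at least $(r+1)!$ flags.
\end{lemma}
\begin{proof}
Let $(G_0,\dots,G_r)$ be a flag with $G_0=v$. We define faces $H_{-1}\subset\dots\subset H_{r-1}$, with $H_{i-1}$ a facet of $G_i$ missing $v$. Put $H_{-1}=\emptyset$. Given $H_{i-1}$, let $H_i$ be the element other than $G_i$ strictly between $H_{i-1}$ and $G_{i+1}$. Then $H_i\cap G_i=H_{i-1}$, so $v\notin H_i$.

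For each $0\leq t\leq r$ we obtain a flag $(H_0,\dots,H_{t-1},G_t,\dots,G_r)$. It determines $t$, since $G_t$ is its first face containing $v$. It also determines the original flag, since $G_{i+1}$ is the smallest face containing $H_i$ and $v$. This proves the inequality. The last assertion follows by induction on $r$.
\end{proof}

\begin{definition}
An $r$-polytope is a \emph{pyramid} if all its vertices but one lie in a facet $A$. It is a \emph{prism} if it is combinatorially equivalent to $A\times[0,1]$ for one of its facets $A$. In both cases $A$ is called the \emph{base}.
\end{definition}

A pyramid of dimension $r$ has pyramid faces of all dimensions from $1$ to $r$.

The next three known results are needed only in Section~\ref{sec:edges}. Given a linear function which is injective on the vertices of a polytope, the \emph{index} of a vertex is the number of edges along which the function decreases from that vertex.

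\begin{proposition}[Dehn--Sommerville; Stanley~\cite{Sta}]\label{unimodal}
Let $h_i$ be the number of vertices of index $i$ in a simple $n$-polytope. Then $h_i=h_{n-i}$ and $h_0\leq h_1\leq\dots\leq h_{\lfloor n/2\rfloor}$.
\end{proposition}

\begin{proposition}[Blind and Blind~\cite{BB}]\label{blind}
A $k$-polytope without triangular $2$-faces has at least $2^k$ vertices, with equality only for the $k$-cube.
\end{proposition}

\begin{proposition}[Matsumoto, Tits; see {\cite[Theorem 3.3.1]{BjBr}}]\label{word}
Any two reduced words for an element of a Coxeter group are connected by braid moves, where commutations count as braid moves.
\end{proposition}

\section{Polytopes whose coordinates take few values}\label{sec:valued}

The goal of this section is the following theorem.

\begin{theorem}\label{valued}
For all $m,\ell,k\geq 1$ there is an integer $f_m(\ell,k)$ such that every $m$-valued polytope of dimension at least $f_m(\ell,k)$ has an $\ell$-simplex face or a $k$-cube face.
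\end{theorem}

We begin with examples.

\begin{example}
Every $0/1$-polytope is $2$-valued. This includes cut polytopes, matroid polytopes and traveling salesman polytopes. Every lattice polytope in $[0,m-1]^N$ is $m$-valued.
\end{example}

\begin{example}\label{join}
The join of two $n$-cubes can be realized as a $0/1$-polytope. Its faces are joins of faces of the two cubes, so it has no $4$-simplex face. Its flags are the shuffles of a flag of each cube, and $F_2$ is a quadrilateral exactly when the first three steps come from the same cube. Hence $F_2$ is a triangle with probability tending to $3/4$ as $n\to\infty$.
\end{example}

The proof for simple polytopes in~\cite{DFGLZ} shows that triangles are rare when there is no large simplex face. By Example~\ref{join}, this fails for $0/1$-polytopes. We therefore build the required face one dimension at a time, from pyramids and prisms.

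\begin{definition}
Let $\varphi$ be a function from the nonnegative integers to the positive integers. A polytope is \emph{$\varphi$-bounded} if, for every $r$, each of its $r$-faces has at most $\varphi(r)$ flags.
\end{definition}

Faces of a $\varphi$-bounded polytope are $\varphi$-bounded. Its vertex figures are $\varphi'$-bounded, where $\varphi'(r)=\varphi(r+1)$.

\begin{lemma}\label{bounded}
Every $m$-valued polytope is $\varphi$-bounded for $\varphi(r)=m^{r(r+1)}$.
\end{lemma}
\begin{proof}
The projection onto some $r$ coordinates is injective on a given $r$-face, so the face has at most $m^r$ vertices. A flag of this face is determined by any choice of vertices $x_i\in F_i\setminus F_{i-1}$ for $0\leq i\leq r$.
\end{proof}

\subsection{Halfspaces which contain no large face}

\begin{definition}
A \emph{cap} of a polytope $Q$ is the set $D$ of vertices at which some affine function is positive. A face \emph{lies in} $D$ if all its vertices belong to $D$. The cap is \emph{$k$-thin} if no $k$-face lies in it.
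\end{definition}

\begin{lemma}\label{two}
If a face $F$ has two vertices in a cap $D$, then some edge of $F$ lies in $D$.
\end{lemma}
\begin{proof}
Subtract a small positive constant from the function defining $D$, and then perturb it. This makes it injective on the vertices without changing $D$. The lower of the two given vertices has an increasing edge in $F$, and this edge lies in $D$.
\end{proof}

The next lemma says that a random flag seldom starts in a thin cap, and that when it does, it almost always leaves at once. We will need the relative form of part~(i), because the caps that occur can have very small probability.

\begin{lemma}\label{thin}
For every $\varphi$, every $k\geq 0$ and every $\eps>0$, the following holds for all $\varphi$-bounded polytopes $Q$ of sufficiently large dimension. If $D$ is a $k$-thin cap of $Q$, then
\begin{enumerate}
\item[(i)] $\Pr(F_1\text{ lies in }D)\leq\eps\Pr(F_0\in D)$;
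\item[(ii)] $\Pr(F_0\in D)\leq\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$, for all $\varphi$ and $\eps$ at once. A $0$-thin cap is empty, so let $k\geq 1$. As before, we may define $D$ by a function $\xi$ which is injective on the vertices.

(i) For $v\in D$, the edges along which $\xi$ increases from $v$ form a cap $D_v$ of $Q/v$. Suppose a $(k-1)$-face of $Q/v$ lies in $D_v$. Then $v$ minimizes $\xi$ on the corresponding $k$-face of $Q$, so that face lies in $D$, a contradiction. Thus $D_v$ is $(k-1)$-thin.

Apply part (ii) for $k-1$, $\varphi'$ and $\eps/2$. When $\dim Q$ is large, it gives $\Pr(F_1\in D_v\mid F_0=v)\leq\eps/2$ for every $v\in D$. The involution $s_0$ exchanges the ends of $F_1$, so $F_0$ is the lower end in exactly half of the flags whose edge lies in $D$. Hence
\[
\Pr(F_1\text{ lies in }D)=2\sum_{v\in D}\Pr(F_0=v)\Pr(F_1\in D_v\mid F_0=v)\leq\eps\Pr(F_0\in D).
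\]

(ii) Choose $r\geq 1$ with $1/(r+1)\leq\eps/2$. If $F_0\in D$, then by Lemma~\ref{two} either $F_0$ is the only vertex of $F_r$ in $D$, or some edge of $F_r$ lies in $D$. The first event has probability at most $1/(r+1)$, by Lemma~\ref{share} applied to $F_r$. The second has probability at most $\varphi(r)\Pr(F_1\text{ lies in }D)$, by Lemma~\ref{spread}. Part (i), with $\eps/(2\varphi(r))$ in place of $\eps$, makes this at most $\eps/2$ in large dimensions.
\end{proof}

\subsection{Finding a pyramid or a prism}

Given an affine function $\xi$ on a polytope, call an edge \emph{steep} if $\xi$ is not constant on it. Prisms can be recognized from their steep edges.

\begin{lemma}\label{prism}
Suppose that $\xi$ is not constant on a polytope $G$, and that each vertex of $G$ is on at most one steep edge. Then $G$ is a prism.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the faces on which $\xi$ is minimal and maximal. A vertex outside $A$ has a decreasing edge, and a vertex outside $B$ has an increasing edge. So every vertex is in $A$ or $B$, and the steep edges define a bijection $\pi$ from the vertices of $A$ to those of $B$.

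If a face $F$ meets both $A$ and $B$, then every vertex of $F$ is on a steep edge of $F$. The vertex set of $F$ is therefore $S\cup\pi(S)$, where $S$ is the vertex set of $F\cap A$.

Conversely, let $S$ be the vertex set of a nonempty face $A'$ of $A$. The faces covering $A'$ have join $G$, so one of them, say $F$, is not contained in $A$. Then $F\cap A=A'$. Hence $F$ has vertex set $S\cup\pi(S)$, and $F\cap B$ has vertex set $\pi(S)$. The same argument applies with $A$ and $B$ exchanged. Thus the vertex sets of the nonempty faces of $G$ are exactly the sets $S$, $\pi(S)$ and $S\cup\pi(S)$, as in $A\times[0,1]$.
\end{proof}

\begin{proposition}\label{flat}
Fix $\varphi$, $k\geq 1$ and $K\geq 2$. Let $P$ be a $\varphi$-bounded polytope of sufficiently large dimension, and let $\xi$ be a nonconstant affine function on $P$. Suppose that no $k$-face of $P$ has a unique minimizer or a unique maximizer of $\xi$. Then some $K$-face of $P$ is a prism.
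\end{proposition}
\begin{proof}
Choose $r>K$ with $r-1\geq 3\varphi(K)^2$, and put $\eps=1/(3\varphi(K)\varphi(r))$. Let
\[
\sigma=\Pr(F_1\text{ is steep}).
\]
Since $\xi$ is not constant, $\sigma>0$.

At each vertex $v$, the increasing edges form a cap of $P/v$, and so do the decreasing edges. By hypothesis both caps are $(k-1)$-thin. Call a flag \emph{peaked} if the two edges of $F_2$ at $F_0$ are both increasing or both decreasing. Apply Lemma~\ref{thin}(i) to the two caps of each vertex figure. For $\dim P$ large, we get $\Pr(\Phi\text{ is peaked})\leq\eps\sigma$.

Call an $r$-face $G$ \emph{good} if each of its vertices has at most one increasing edge and at most one decreasing edge in $G$. If $G$ is not good, then Lemma~\ref{two}, applied to a vertex figure of $G$, gives a peaked flag of $G$. By Lemma~\ref{spread},
\begin{equation}\label{notgood}
\Pr(F_r\text{ is not good})\leq\varphi(r)\eps\sigma.
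\end{equation}

Let $\mathcal A$ be the event that $F_1$ is steep and $F_K$ contains another steep edge at $F_0$. Condition on $F_0=v$, $F_1=e$ and $F_r=G$, where $e$ is steep and $G$ is good. There is at most one other steep edge $e'$ of $G$ at $v$. If there is none, then $\mathcal A$ does not occur. Otherwise fix a $2$-face $T$ which contains $e$ and lies in the smallest face containing $e$ and $e'$. The event $\mathcal A$ implies $T\subseteq F_K$.

Given a value of $F_K$ containing $T$, we have $F_2=T$ with probability at least $1/\varphi(K)$. On the other hand, Lemma~\ref{share} for the $(r-2)$-polytope $G/e$ shows that, given $v$, $e$ and $G$, we have $F_2=T$ with probability at most $1/(r-1)$. So the conditional probability of $\mathcal A$ is at most $\varphi(K)/(r-1)$. Together with~\eqref{notgood}, this gives
\[
\Pr(\mathcal A)\leq\varphi(r)\eps\sigma+\frac{\varphi(K)}{r-1}\,\sigma\leq\frac{2\sigma}{3\varphi(K)}.
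\]
By Lemma~\ref{spread}, the probability that some vertex of $F_K$ is on two steep edges of $F_K$ is at most $2\sigma/3<\sigma$. Hence there is a $K$-face which has a steep edge and has no such vertex. It is a prism by Lemma~\ref{prism}.
\end{proof}

\begin{theorem}\label{dichotomy}
For every $\varphi$, $m\geq 1$ and $K\geq 2$ there is an integer $n(\varphi,m,K)$ with the following property. Let $P$ be a $\varphi$-bounded polytope of dimension at least $n(\varphi,m,K)$. If some nonconstant affine function $\xi$ on $P$ takes at most $m$ values on the vertices, then some $K$-face of $P$ is a pyramid or a prism.
\end{theorem}
\begin{proof}
We use induction on $m$. For $m=1$ there is no such function. For $m\geq 2$, put $k=\max\{K,\ n(\varphi,m-1,K)+1\}$, and let $n(\varphi,m,K)$ be the dimension required in Proposition~\ref{flat}. By that proposition we may assume that some $k$-face $G$ has a unique maximizer $u$, after replacing $\xi$ by $-\xi$ if necessary. There are two cases.
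\begin{enumerate}
\item[(i)] $\xi$ is nonconstant on some facet $H$ of $G$ which misses $u$. Then $\xi$ takes at most $m-1$ values on the vertices of $H$, and $\dim H\geq n(\varphi,m-1,K)$. The induction hypothesis applies to $H$.
\item[(ii)] $\xi$ is constant on every facet of $G$ which misses $u$. Such a facet must be the face of $G$ on which $\xi$ is minimal, so there is only one. Every vertex of $G$ other than $u$ lies in a facet missing $u$. Hence $G$ is a pyramid of dimension $k\geq K$, and it has a $K$-face which is a pyramid.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{valued}]
We use induction on $\ell+k$. If $\ell=1$ or $k=1$, any edge will do. Otherwise take $\varphi$ from Lemma~\ref{bounded} and set
\[
K=1+\max\{f_m(\ell-1,k),\,f_m(\ell,k-1)\},\qquad f_m(\ell,k)=\max\{1,\,n(\varphi,m,K)\}.
\]
Let $P$ be $m$-valued of dimension at least $f_m(\ell,k)$. Some coordinate is not constant on $P$, so by Theorem~\ref{dichotomy} some $K$-face $G$ is a pyramid or a prism. Its base $A$ is an $m$-valued polytope of dimension $K-1$.

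If $G$ is a pyramid, we use that $A$ has a $k$-cube face or an $(\ell-1)$-simplex face. The latter gives an $\ell$-simplex face of $G$. If $G$ is a prism, we use that $A$ has an $\ell$-simplex face or a $(k-1)$-cube face. The latter gives a $k$-cube face of $G$.
\end{proof}

\section{Polytopes simple in edges}\label{sec:edges}

In this section we make no assumption on the coordinates or on the sizes of the faces.

\begin{theorem}\label{edges}
Let $\ell,k\geq 2$. Every polytope which is simple in edges and has dimension $d\geq(40\cdot 2^kk!)^6\,\ell$ has an $\ell$-simplex face or a $k$-cube face.
\end{theorem}

\begin{example}
A polytope is simple in edges exactly when all its vertex figures are simple. The class contains the simple polytopes and the $24$-cell. It also contains the hypersimplices, whose vertex figures are products of two simplices.
\end{example}

In such a polytope every interval above an edge is boolean. Along a flag, only two intervals of length three can differ from the face lattice of a triangle, namely $[\emptyset,F_2]$ and $[F_0,F_3]$.

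\begin{definition}
A flag is \emph{regular} if $F_2$ is a quadrilateral and $F_3/F_0$ is a triangle.
\end{definition}

In the notation of~\cite{Bid}, a flag is regular when $D(3)=8$ and $B(3)=6$ along it. We first show that most flags are regular if there is no large simplex, and then recognize a cube from its regular flags.

\subsection{The intervals of length three}

The first lemma is contained in~\cite[Section 2]{DFGLZ}. We include a short proof.

\begin{lemma}\label{classes}
Let $x$ be a vertex of a simple polytope $Q$. Call two edges at $x$ equivalent if they are equal or span a triangular $2$-face. This is an equivalence relation, and any set of equivalent edges spans a simplex face. The classes of an edge at its two ends have the same size.
\end{lemma}
\begin{proof}
For an edge $xy$, let $H_y$ be the unique facet containing $y$ but not $x$. It contains every edge at $y$ other than $xy$. So in the $2$-face $T$ spanned by $xy$ and $xz$, the second edge at $y$ is $T\cap H_y$. Thus $T$ is a triangle if and only if $z\in H_y$, that is, if and only if $H_y=H_z$.

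If $xy_1,\dots,xy_j$ are equivalent, the face they span lies in the cone on these edges, and on one side of a hyperplane through $y_1,\dots,y_j$ missing $x$. It is therefore the simplex with vertices $x,y_1,\dots,y_j$. The $j$ edges of this simplex at $y_1$ are equivalent as well, which gives the last assertion.
\end{proof}

Now let $P$ be simple in edges and let $e=vw$ be an edge. The $2$-faces containing $e$ are the edges of $P/v$ at the vertex $e$. Lemma~\ref{classes} divides them into \emph{$v$-classes}. In the same way, $P/w$ divides them into \emph{$w$-classes}.

\begin{lemma}\label{simplex}
If $j$ triangles containing $e=vw$ belong to one $v$-class and to one $w$-class, then they span a $(j+1)$-simplex face of $P$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_j$ be their third vertices. Since $P/e$ is a simplex, the triangles span a $(j+1)$-face $G$. By Lemma~\ref{classes}, both $G/v$ and $G/w$ are simplices. So the neighbors of $v$ in $G$ are exactly $w,a_1,\dots,a_j$, and those of $w$ are exactly $v,a_1,\dots,a_j$. The convex hull $\Delta$ of these points is a $(j+1)$-simplex in $G$, with the same tangent cones as $G$ at $v$ and at $w$. Every facet of $\Delta$ contains $v$ or $w$, so the two cones intersect in $\Delta$. Hence $G=\Delta$.
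\end{proof}

The next lemma bounds the number of edges cut by a hyperplane. Counting by indices is the method of Nikulin and Khovanskii~\cite{Nik,Kho}; we combine it with unimodality. The exact constant $1/4$ will be essential.

\begin{lemma}\label{cut}
Let $Q$ be a simple $n$-polytope with $n\geq 2$, and let $t$ be the probability that the $2$-face of a random flag of $Q$ is a triangle. If a hyperplane avoiding the vertices cuts a fraction $c$ of the edges of $Q$, then
\[
c^2\leq\frac t4+\frac1n.
\]
\end{lemma}
\begin{proof}
After a perturbation, the hyperplane is a level set of a linear function which is injective on the vertices. Let $V$ be the number of vertices, let $i$ be the index of a uniformly random vertex, and put $X=2i-n$. Thus $X$ is the number of decreasing edges minus the number of increasing edges, and $\E X=0$.

The number of cut edges is the sum of $X$ over the vertices above the hyperplane, which is at most $V\,\E|X|/2$. There are $nV/2$ edges in all, so
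\begin{equation}\label{first}
c\leq\frac{\E|X|}{n}.
\end{equation}

Let $f_2$ be the number of $2$-faces. Counting each of them at its top vertex and at its bottom vertex gives
\[
\frac{2f_2}{V}=\E\left[\binom i2+\binom{n-i}2\right]=\frac{n^2-2n+\E X^2}{4}.
\]
Counting instead each $p$-gon with weight $1/p$ at all its vertices gives $f_2/V\leq\binom n2\left(\frac14+\frac t{12}\right)$. Therefore
\begin{equation}\label{second}
\E X^2\leq n+\frac{n^2t}{3}.
\end{equation}

Let $Y=X+U$, with $U$ uniform on $[-1,1]$ and independent of $X$. Then $\E|X|\leq\E|Y|$ and $\E Y^2=\E X^2+\frac13$. By Proposition~\ref{unimodal}, the density of $Y$ is a symmetric step function which does not increase away from $0$. So $Y$ is a mixture of uniform distributions on intervals $[-Z,Z]$, and
\[
(\E|Y|)^2=\tfrac14(\E Z)^2\leq\tfrac14\E Z^2=\tfrac34\E Y^2.
\]
With~\eqref{first} and~\eqref{second}, we obtain $c^2\leq\frac t4+\frac{3n+1}{4n^2}\leq\frac t4+\frac1n$.
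\end{proof}

\begin{proposition}\label{regular}
Let $d>\ell\geq 2$, and let $P$ be a $d$-polytope which is simple in edges and has no $\ell$-simplex face. Then
\[
\Pr(\Phi\text{ is not regular})\leq 37\left(\frac{\ell}{d-1}\right)^{1/6}.
\]
\end{proposition}
\begin{proof}
Put $n=d-1$ and $\eps=(\ell/n)^{1/3}\leq 1$. Let $p$ be the number of vertices of $F_2$, and set
\[
\tau=\Pr(p=3),\qquad \rho=\Pr(p\geq 5),\qquad \beta=\Pr(F_3/F_0\text{ is not a triangle}).
\]
We must bound $\tau+\rho+\beta$.

A \emph{corner} is a pair $(v,T)$, where $T$ is a $2$-face and $v$ is a vertex of $T$. It is an edge of $P/v$, and its class has the same size at both ends by Lemma~\ref{classes}. Call the corner \emph{large} if this size is at least $\eps n$, and \emph{small} otherwise. Let $\delta$ be the probability that $(F_0,F_2)$ is small.

Given $F_0,F_1,F_2$, the face $F_3$ is spanned by $F_2$ and a uniformly random one of the other $n-1$ two-faces containing $F_1$. If the corner $(F_0,F_2)$ is small, fewer than $\eps n-1\leq\eps(n-1)$ of these choices make $F_3/F_0$ a triangle. Hence $\beta\geq(1-\eps)\delta$, and so $\delta\leq\beta+\eps$.

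Consider an edge $vw$. There are at most $1/\eps$ $v$-classes of size at least $\eps n$, and at most $1/\eps$ such $w$-classes. By Lemma~\ref{simplex}, a $v$-class and a $w$-class share fewer than $\ell$ triangles. Thus $F_2$ is a triangle with large corners at both ends of $F_1$ with probability at most $\ell/(\eps^2n)=\eps$. It follows that $F_2$ is a triangle with at least two large corners with probability at most $3\eps$. In every other triangle, at least two of the three corners are small. Therefore
\begin{equation}\label{triangles}
\tau\leq\tfrac32\delta+3\eps\leq\tfrac32\beta+\tfrac92\eps.
\end{equation}

Now fix a linear function which is injective on the vertices of $P$. Let $c$ be the probability that $F_0$ is neither the top nor the bottom vertex of $F_2$. A $p$-gon has $p-2$ such vertices, so by~\eqref{triangles},
\begin{equation}\label{lower}
c=1-2\,\E\frac1p\geq\frac12-\frac\tau6+\frac\rho{10}\geq\frac12-\frac\beta4-\frac{3\eps}4+\frac\rho{10}.
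\end{equation}
Conditioned on $F_0=v$, the same event says that the edge $F_2/v$ of $P/v$ is cut by the level hyperplane through $v$. Apply Lemma~\ref{cut} to each vertex figure and average. By the Cauchy--Schwarz inequality, $c^2\leq(1-\beta)/4+1/n$. Since $\sqrt{1-\beta}\leq 1-\beta/2-\beta^2/8$ and $1/\sqrt n\leq\eps$, we get
\begin{equation}\label{upper}
c\leq\frac12-\frac\beta4-\frac{\beta^2}{16}+\eps.
\end{equation}

The terms linear in $\beta$ in~\eqref{lower} and~\eqref{upper} cancel, leaving
\[
\frac{\beta^2}{16}+\frac\rho{10}\leq\frac{7\eps}4.
\]
So $\beta\leq 6\sqrt\eps$ and $\rho\leq\frac{35}2\eps$, and~\eqref{triangles} gives $\tau\leq 9\sqrt\eps+\frac92\eps$. The sum is at most $37\sqrt\eps$.
\end{proof}

\subsection{Recognizing a cube}

Let $W$ be the symmetry group of the $k$-cube, of order $2^kk!$. It is the Coxeter group with generators $s_0,\dots,s_{k-1}$ in which $s_0s_1$ has order $4$, $s_is_{i+1}$ has order $3$ for $i\geq 1$, and all other pairs of generators commute. Fix a reduced word for each $w\in W$. Let $\Phi_w$ be the flag obtained by applying this word, from right to left, to a flag $\Phi$.

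\begin{lemma}\label{cube}
Let $\Phi$ be a flag of a polytope which is simple in edges and has dimension $d>k\geq 2$. If $\Phi_w$ is regular for every $w\in W$, then the face $F_k$ of $\Phi$ is a $k$-cube.
\end{lemma}
\begin{proof}
On flags, $s_i$ and $s_j$ commute whenever $|i-j|\geq 2$. If the interval $[F_{i-1},F_{i+2}]$ of a flag is the face lattice of a $p$-gon, then the two alternating words of length $p$ in $s_i$ and $s_{i+1}$ have the same effect on that flag. For $i\geq 2$ we always have $p=3$. Hence all braid relations of $W$ hold at a regular flag.

We claim that every reduced word for $w$ sends $\Phi$ to $\Phi_w$, and we use induction on the length of $w$. By Proposition~\ref{word}, it suffices to compare two reduced words which differ by one braid move. The letters applied before the move form a reduced word for a shorter element $w'$. So the move is made at the regular flag $\Phi_{w'}$, and it does not change the result. This proves the claim.

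It follows that $s_i\Phi_w=\Phi_{s_iw}$ when $s_iw$ is longer than $w$. Since $s_i$ is an involution, the same holds when $s_iw$ is shorter. The set of flags $\Phi_w$ is therefore closed under $s_0,\dots,s_{k-1}$, so their lower parts include every flag of $F_k$. Thus all $2$-faces of $F_k$ are quadrilaterals, and $F_k$ has at most $2^kk!$ flags. By Lemma~\ref{share}, each vertex of $F_k$ is in at least $k!$ of these flags. So $F_k$ has at most $2^k$ vertices, and it is a cube by Proposition~\ref{blind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edges}]
Suppose there is no $\ell$-simplex face. For each $w$, the map $\Phi\mapsto\Phi_w$ is a bijection on flags. By Proposition~\ref{regular} and Lemma~\ref{cube},
\[
\Pr(F_k\text{ is not a cube})\leq 37\cdot 2^kk!\left(\frac\ell{d-1}\right)^{1/6}.
\]
The assumption on $d$ gives $d-1>(37\cdot 2^kk!)^6\,\ell$, so this probability is less than $1$.
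\end{proof}

\section{Polytopes with few vertices}\label{sec:few}

Pyramids also give a result for polytopes which belong to neither of the previous classes.

\begin{theorem}\label{few}
If a $d$-polytope has at most $2^L$ vertices and no $\ell$-simplex face, then
\[
d\leq L+L^2+\dots+L^{\ell-1}.
\]
\end{theorem}

For $\ell=2$ this is the vertex bound of Blind and Blind~\cite{BB}. For every $\ell$, it shows that Conjecture~\ref{conj} holds for polytopes with polynomially or quasipolynomially many vertices. We use the vertex closest to a facet, in the manner of Kelly's proof of the Sylvester--Gallai theorem.

\begin{lemma}\label{opposite}
Let $P$ be a $d$-polytope with no pyramid face of dimension greater than $p$, where $p\geq 1$. Then every nonempty facet $H$ of $P$ is disjoint from some nonempty face of dimension at least $d-p$. Consequently $P$ has at least $2^{d/p}$ vertices.
\end{lemma}
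\begin{proof}
We may assume $P\subset\R^d$. Choose a linear function $\xi$ which is injective on the vertices and is smaller on the vertices of $H$ than on all others. Let $u$ be the lowest vertex outside $H$, and let $Z$ be the set of edge vectors at $u$. Consider the polyhedron of linear functions
\[
\{\alpha:\ \alpha(z)\geq\max\{0,\xi(z)\}\text{ for all }z\in Z\}.
\]
It is nonempty because $Z$ generates a pointed cone, and it contains no line because $Z$ spans $\R^d$. Let $\alpha$ be one of its vertices.

Both $\alpha$ and $\alpha-\xi$ attain their minimum on $P$ at $u$. Let $F^-$ and $F^+$ be the respective faces on which they are minimal. The vectors $z$ whose constraints are tight at $\alpha$ span $\R^d$, and each is an edge vector of $F^-$ or of $F^+$. Hence $\dim F^-+\dim F^+\geq d$.

Along the edges of $F^-$ at $u$ we have $\xi(z)\leq\alpha(z)=0$, so $u$ is the top vertex of $F^-$. All its other vertices lie in $H$. Thus $F^-$ is a point or a pyramid, and $\dim F^-\leq p$. Along the edges of $F^+$ at $u$ we have $\xi(z)=\alpha(z)\geq 0$, so $u$ is the bottom vertex of $F^+$. Hence $F^+$ is disjoint from $H$, and $\dim F^+\geq d-p$.

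The vertex bound is clear for $d=0$. For $d\geq 1$, both $H$ and $F^+$ have at least $2^{(d-p)/p}$ vertices by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}]
We use induction on $\ell$. If $\ell=1$, then $d=0$. Let $\ell\geq 2$ and $d\geq 1$, and let $p\geq 1$ be the largest dimension of a pyramid face. The base of this pyramid has dimension $p-1$, at most $2^L$ vertices and no $(\ell-1)$-simplex face. So $p\leq 1+L+\dots+L^{\ell-2}$. Lemma~\ref{opposite} gives $d\leq pL$.
\end{proof}

\section{Conclusions and remarks}\label{remarks}

The induction which proves Theorem~\ref{valued} shows that Conjecture~\ref{conj} is equivalent to the following statement: for every $K$, every polytope of sufficiently large dimension has a $K$-face which is a pyramid or a prism. Theorem~\ref{dichotomy} proves this statement under two assumptions, a bound on the sizes of the faces and an affine function with few values. We do not know how to remove either one.

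The following problems remain.
\begin{itemize}
\item The threshold $f_m(\ell,k)$ given by our proof is effective but extremely large, since the inductions in Lemma~\ref{thin}, Theorem~\ref{dichotomy} and Theorem~\ref{valued} are nested. Is the least threshold for $0/1$-polytopes polynomial in $\ell$ and $k$?
\item Does the conjecture hold, for each fixed $s$, for the $d$-polytopes in which every $s$-face lies in exactly $d-s$ facets? The case $s=0$ is in~\cite{DFGLZ}, and the case $s=1$ is Theorem~\ref{edges}. Our proof for $s=1$ depends on the exact cancellation between~\eqref{lower} and~\eqref{upper}.
\end{itemize}

\end{document}
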